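# Optimal remote entanglement of spectrally unstable spin-photon interfaces in silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin-photon interfaces in silicon are promising nodes for quantum networks, but charge noise makes their photons distinguishable. A recent review concludes that high-fidelity remote entanglement requires a cooperativity $C\gg1$ or strong temporal filtering. Here, we show that frequency noise of any strength and timescale can be converted entirely into heralded loss, provided it shifts both spin-preserving transitions equally. To this end, the photons are sorted into temporal modes, and only coincidences within the same mode are accepted. One excitation per emitter then gives a perfect Bell state with probability $\eta^2V/2$, where $\eta$ is the photon efficiency and $V$ the unfiltered two-photon visibility, equal to $C/(1+C)$ for a Lorentzian line. In contrast, the success probability of temporal filtering vanishes with the targeted error, and that of the best single-mode filter scales as $C^2$. We prove that no passive linear-optical measurement of the two photons does better, and that Raman emission cannot raise this limit under quasi-static noise. At small $C$, one gated resonator per node attains up to 43% of the optimum.

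## I. Introduction

Four decades ago, Hong, Ou, and Mandel observed that identical photons leave a beam splitter together [1]. This interference later became a standard tool for entangling distant spins [2]. With solid-state emitters, however, the transition frequency fluctuates. The interference visibility $V$ then drops, and the fidelity of the heralded state is reduced to $F=(1+V)/2$.

Sandholzer et al. [3] have identified this as a central obstacle for T centers and erbium dopants in silicon. They quote cooperativities of $C\approx0.1$ and $C\approx1$, respectively, and argue that $C\gg1$ is needed. Overcoming spectral diffusion by the Purcell effect alone would require a further 10- to 1000-fold enhancement. Accordingly, the first entanglement of remote T centers reached $F\approx0.6$ [4]. Much of the noise is induced by the excitation laser [5], so the frequency cannot be assumed to survive from one pulse to the next.

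### A. An ideal heralding scheme

For such emitters, an entanglement protocol should have the following properties:

1. Its error $\varepsilon=1-F$ should not depend on the strength or timescale of the frequency noise.
2. Its success probability $P$ should remain finite for $\varepsilon\to0$, and be as large as possible.
3. It should need only one optical excitation per emitter and attempt.

Established techniques meet only some of these requirements. Accepting nearly simultaneous clicks restores the fidelity, but $P$ vanishes with $\varepsilon$ [6,7]. Coherent filtering onto the dominant temporal mode gives pure photons [8], but both photons must pass, so $P\propto C^2$. Rephasing after the herald [9] and optical decoupling [10] require slow noise and additional laser pulses. Distillation [11] consumes several pairs and needs memory qubits. Other approaches scatter externally supplied photons off the emitters [12], which can also turn certain imperfections into loss.

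The closest precedents of our scheme are the single-mode filter of Gao et al. [8] and mode-resolved swapping with down-conversion sources, in particular heralding within engineered spectral islands [13]. Here, we apply mode-resolved heralding to the mixed state of a noisy emitter and determine its ultimate performance. To our knowledge, the resulting optimum has not been reported before.

We first describe the photon state in Sec. II and the protocol in Sec. III. Its optimality is proven in Sec. IV. Finally, Sec. V discusses an implementation in silicon and compares it with earlier techniques.

## II. Spin-photon interfaces with a fluctuating frequency

### A. State of the emitted photon

T centers and erbium dopants have Kramers doublets in the ground and excited states. By time-reversal symmetry, an electric field shifts both members of a doublet equally, up to corrections proportional to the magnetic bias field. Thus, charge noise is common to the two spin-preserving transitions, as also exploited in Ref. [9].

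We assume that both transitions have the same decay rate $\Gamma$ and are excited simultaneously. Spin state $s\in\{0,1\}$ then emits into frequency bin $s$, as in the encoding introduced for trapped ions [14]. Starting from an equal superposition, one obtains

$$
\frac{|0\rangle_{\rm spin}|0\rangle_{\rm ph}+|1\rangle_{\rm spin}|1\rangle_{\rm ph}}{\sqrt2}\otimes|f\rangle,\qquad f(t)=\sqrt\Gamma\,e^{-\Gamma t/2-i\int_0^t\delta(t')dt'} \tag{1}
$$

for $t\ge0$, where $\delta(t)$ is the random detuning. Denoting the noise average by $\mathbb E$, we define

$$
\rho=\mathbb E\,|f\rangle\langle f|,\qquad V=\mathrm{Tr}\,\rho^2 . \tag{2}
$$

Thus, $V$ is the visibility of two independent emitters with the same statistics.

Sections III and IV A use only the product form of Eq. (1) and the independence of the noise at the two nodes $A$ and $B$. They hold for arbitrary $\rho_A$ and $\rho_B$. The photons are collected and detected with spin-independent efficiencies $\eta_A$ and $\eta_B$. We drop these indices for identical nodes. Other errors are discussed in Sec. V D.

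### B. Relation to the cooperativity

Markovian dephasing, Lorentzian spectral diffusion, or a combination of both gives

$$
\rho(t,t')=\Gamma\,e^{-\Gamma(t+t')/2-\gamma|t-t'|}, \tag{3}
$$

where $\gamma$ is the half width added by the noise. Integrating $|\rho(t,t')|^2$ yields

$$
V=\frac{C}{1+C},\qquad C=\frac{\Gamma}{2\gamma}. \tag{4}
$$

This corresponds to the cooperativity of Ref. [3], except that we include spectral diffusion in $\gamma$.

## III. Entanglement generation by mode-resolved detection

### A. Coincidences within the same mode

Each photon first passes a mode sorter that acts identically on both frequency bins. It converts orthogonal temporal modes $m_k$ into standard pulses in separate time slots $k$. Sorter loss is included by allowing $\|m_k\|\le1$. The nodes may use different input modes, as long as their output pulses are equal.

The amplitudes in slot $k$ are the random numbers $x_k=\langle m_k^A|f_A\rangle$ and $y_k=\langle m_k^B|f_B\rangle$. The photons then interfere on a balanced beam splitter. Each click reveals a port $\sigma=\pm1$, a frequency bin, and a slot.

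Consider clicks at $(\sigma,0,k)$ and $(\sigma',1,l)$. Adding the two assignments of clicks to emitters gives the unnormalized spin state

$$
\psi=\tfrac14\left(\sigma'x_ky_l\,|01\rangle+\sigma\,x_ly_k\,|10\rangle\right). \tag{5}
$$

For $k=l$, the noise enters only through the common factor $x_ky_k$. The spins are therefore in the Bell state $(|01\rangle+\sigma\sigma'|10\rangle)/\sqrt2$ for every realization of the noise. Summing over slots and the four port combinations gives

$$
F=1,\qquad P=\tfrac12\eta_A\eta_B\sum_kp_k^Ap_k^B,\qquad p_k=\langle m_k|\rho|m_k\rangle . \tag{6}
$$

A poor choice of modes, or an incorrect noise model, thus affects the rate but not the fidelity.

For identical nodes, we choose the normalized eigenmodes of $\rho$, with eigenvalues $\lambda_k$. Since $\sum_k\lambda_k^2=V$, this gives

$$
\boxed{\,F=1,\qquad P=P_0\equiv\tfrac12\eta^2V\,}. \tag{7}
$$

In this basis, $\mathbb E\,x_kx_l^*=0$ for $k\ne l$. The rejected events of Eq. (5) therefore have fidelity $1/2$ and total probability $\eta^2(1-V)/2$. Accepting a fraction of them gives

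$$
P=\frac{P_0}{2F-1},\qquad \frac{1+V}{2}\le F\le1. \tag{8}
$$

### B. Deterministic parity measurements

The same principle enables a repeat-until-success operation [15] on arbitrary spin states. To this end, the photonic qubits are measured in the basis $(|0\rangle+(-1)^q|1\rangle)/\sqrt2$. Distinct clicks $(\sigma,q,k)$ and $(\sigma',q',l)$ apply the operator

$$
K=\tfrac14\left(\sigma'x_ky_l\,Z_A^qZ_B^{q'}+\sigma x_ly_k\,Z_A^{q'}Z_B^q\right), \tag{9}
$$

where $Z$ is the Pauli operator. Two photons in the same output give the same form up to a constant.

After applying $Z_A$ whenever $q\ne q'$, every such operator is a function of $Z_AZ_B$. Thus, it preserves the state within each parity sector. For $q\ne q'$ and $k=l$, it is proportional to the projector on parity $\sigma\sigma'$. This happens with probability $P_0$, regardless of the spin state.

With independent noise in each round, repetition completes an exact parity measurement before any photon is lost with probability $P_0/(P_0+1-\eta^2)$. Without loss, the operation is deterministic at any $V>0$ and takes $2/V$ rounds on average.

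## IV. Limits of two-photon heralding

### A. Arbitrary linear-optical analyzers

We now consider any passive linear network followed by photon counting. It may be lossy and time-dependent, and may mix paths, frequency bins, and temporal modes arbitrarily. Ancillary photons and optical feed-forward are excluded. Any set of two-photon detection events may be accepted, each with its own maximally entangled target state. $F$ is the average fidelity of the accepted events.

Let $P_0=\frac12\eta_A\eta_B\sqrt{V_AV_B}$, and let $Y$ be the number of Bell pairs per attempt that ideal distillation could extract. We will show that every such analyzer obeys

$$
\boxed{\,P\,(4F-3)\le P_0\,},\qquad P\,(2F-1)\le2P_0,\qquad Y\le2P_0 . \tag{10}
$$

We call an analyzer *factorized* if each detected mode, traced back to either input, is a product of a qubit state and a temporal mode. This includes the standard Bell analyzer with any temporal, spectral, or mode filter. Factorized analyzers obey the stronger bounds

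$$
P\,(2F-1)\le P_0,\qquad Y\le P_0 . \tag{11}
$$

The proof has four steps. As the efficiencies only contribute an overall factor, we set them to one.

**1. Heralded states.** We may assume that each detector outcome $i$ corresponds to a single mode, since finer information can always be ignored. Tracing this mode back to the two inputs gives vectors $a_i,b_i\in\mathbb C^2\otimes L^2$. Passivity implies

$$
\sum_i|a_i\rangle\langle a_i|\le1,\qquad\sum_i|b_i\rangle\langle b_i|\le1 . \tag{12}
$$

Define the random spin vectors $\alpha_i=\sum_s\langle a_i|s,f_A\rangle|s\rangle$ and $\beta_i=\sum_s\langle b_i|s,f_B\rangle|s\rangle$. Clicks in $i\ne j$ herald

$$
\varrho_{ij}=\mathbb E\,|\psi\rangle\langle\psi|,\qquad\psi=\tfrac12\left(\alpha_i\otimes\beta_j+\alpha_j\otimes\beta_i\right). \tag{13}
$$

Two photons in the same mode herald a mixture of the product states $\alpha_i\otimes\beta_i$. Such events have fidelity at most $1/2$ and no entanglement, so they cannot increase any left-hand side of Eqs. (10) and (11).

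**2. Decomposition of the noise.** Fix an ordered pair $(i,j)$. Let $u_1,u_2$ be an orthonormal eigenbasis of $\mathbb E|\alpha_i\rangle\langle\alpha_i|$, with eigenvalues $r_1\ge r_2$. It is chosen independently of $j$.

The two random variables $\langle u_k|\alpha_i\rangle$ are orthogonal with respect to $\mathbb E$. We can thus write them as $\sqrt{r_k}\,z_k$ with orthonormal random variables $z_k$. If $r_k=0$, any such $z_k$ will do, on an enlarged probability space if needed. We add orthonormal $z_3,z_4$ to span the components of $\alpha_j$ as well. Then

$$
\alpha_i=\sum_kz_k\alpha_i^k,\qquad\alpha_j=\sum_kz_k\alpha_j^k,
$$

where $\alpha_j^k=\mathbb E[z_k^*\alpha_j]$, while $\alpha_i^k=\sqrt{r_k}\,u_k$ for $k\le2$ and $\alpha_i^k=0$ otherwise. Node $B$ is treated likewise, with a basis $v_1,v_2$. Independence of the nodes gives

$$
\varrho_{ij}=\sum_{k,l}|\psi^{kl}\rangle\langle\psi^{kl}|,\qquad\psi^{kl}=\tfrac12\left(\alpha_i^k\otimes\beta_j^l+\alpha_j^k\otimes\beta_i^l\right). \tag{14}
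$$

As a $2\times2$ coefficient matrix, $\psi^{kl}=\frac12(\alpha_i^k,\alpha_j^k)(\beta_j^l,\beta_i^l)^T$. Therefore,

$$
2|\det\psi^{kl}|=\tfrac12d_kd'_l,\qquad d_k=|\det(\alpha_i^k,\alpha_j^k)|,\quad d'_l=|\det(\beta_i^l,\beta_j^l)| . \tag{15}
$$

Only the components $k,l\le2$ can be nonzero. We collect them in two-component vectors $d$ and $d'$.

**3. Bounds for one pair of clicks.** Let $\Phi$ be the target state. For an unnormalized pure state $\psi$ with Schmidt coefficients $s_1,s_2$, write $n=s_1^2+s_2^2$ and $o=|\langle\Phi|\psi\rangle|^2$. Since $o\le(s_1+s_2)^2/2\le n$,

$$
4o-3n\le2o-n\le2s_1s_2=2|\det\psi| . \tag{16}
$$

The binary entropy obeys $h(p)\le2\sqrt{p(1-p)}$. Thus, the weighted entanglement $n\,h(s_1^2/n)$ is also at most $2|\det\psi|$.

Summed over Eq. (14), both $2o-n$ and the weighted entanglement are at most

$$
\tfrac12(d_1+d_2)(d'_1+d'_2)\le\|d\|\,\|d'\| . \tag{17}
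$$

For a factorized analyzer, $\alpha_i$ and $\beta_i$ have fixed directions. Then $d_2=d'_2=0$, and this bound improves to $\frac12\|d\|\|d'\|$.

For $4o-3n$, the same improvement holds for every analyzer. Let $\bar k=3-k$. By Eq. (14), $\psi^{kl}$ is orthogonal to $u_{\bar k}\otimes v_{\bar l}$ for $k,l\le2$, so

$$
o_{kl}\le\left(1-|\langle u_{\bar k}\otimes v_{\bar l}|\Phi\rangle|^2\right)n_{kl}.
$$

The coefficient matrix of $\Phi$ is a unitary divided by $\sqrt2$. Hence, either both diagonal or both off-diagonal entries have squared modulus at least $1/4$. The two corresponding terms have $4o-3n\le0$.

By Eq. (16), the other two terms contribute at most $\frac12(d_1d'_2+d_2d'_1)$ or $\frac12(d_1d'_1+d_2d'_2)$, respectively. Terms with an index above 2 contribute at most zero. The Cauchy-Schwarz inequality then gives

$$
4\langle\Phi|\varrho_{ij}|\Phi\rangle-3\,\mathrm{Tr}\,\varrho_{ij}\le\tfrac12\|d\|\,\|d'\| . \tag{18}
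$$

**4. Sum over all clicks.** Let $u^*$ denote the complex conjugate of $u$, and define the temporal modes $m_{ik}=(\langle u_k^*|\otimes1)\,a_i$. Then $\langle u_k|\alpha_i\rangle=\langle m_{ik}|f_A\rangle$, and

$$
d_k=\sqrt{r_k}\,|\langle u_{\bar k}|\alpha_j^k\rangle|
=\left|\mathbb E\big[\langle f_A|m_{ik}\rangle\langle a_j|u_{\bar k}^*\otimes f_A\rangle\big]\right|
=|\langle a_j|u_{\bar k}^*\otimes\rho_Am_{ik}\rangle| .
$$

The last ket does not depend on $j$, so Eq. (12) gives $\sum_jd_k^2\le\|\rho_Am_{ik}\|^2$. Tracing Eq. (12) over the qubit gives $\sum_{i,k}|m_{ik}\rangle\langle m_{ik}|\le2$. Together, and likewise for $B$,

$$
\sum_{i\ne j}\|d\|^2\le2V_A,\qquad\sum_{i\ne j}\|d'\|^2\le2V_B . \tag{19}
$$

Thus, $\sum_{i\ne j}\|d\|\|d'\|\le2\sqrt{V_AV_B}=4P_0$. Each event appears twice in this sum, and step 3 holds for both orderings. Summing Eq. (18) over the accepted events therefore gives at most $P_0$. Summing Eq. (17) gives at most $2P_0$, or $P_0$ for factorized analyzers. Finally, $Y$ cannot exceed the average entanglement of a pure-state decomposition [16]. This proves Eqs. (10) and (11). ∎

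For identical nodes, Eq. (7) is therefore the exact optimum at unit fidelity. For small errors, the optimum over all analyzers satisfies

$$
\frac{P_0}{1-2\varepsilon}\le P_{\max}\le\frac{P_0}{1-4\varepsilon}. \tag{20}
$$

Among factorized analyzers, the entire curve of Eq. (8) is optimal. For pure photons, one recovers the 50% limit of Calsamiglia and Lütkenhaus [17].

### B. Raman emission and pulse shaping

One may instead try to improve the photon state itself. Raman emission is known to suppress noise that is fast compared with the emission [18]. However, we now show that it cannot overcome the above limits if $\delta$ is constant during an attempt. The argument extends the conservation law used for photon retrieval in Ref. [19] to two different detunings.

Let $\phi_\delta(t)$ contain the amplitudes of any number of storage levels and one excited level $|e\rangle$, which decays to uncoupled states. Under an arbitrary Hermitian control $H(t)$, equal for both spin branches,

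$$
\dot\phi_\delta=-\left[iH(t)+\left(\tfrac\Gamma2+i\delta\right)|e\rangle\langle e|\right]\phi_\delta,\qquad g_\delta(t)=\sqrt\Gamma\,\langle e|\phi_\delta(t)\rangle . \tag{21}
$$

Here, $g_\delta$ is the emitted waveform. Neither $H(t)$ nor the normalized initial state depends on $\delta$.

The control cancels in the derivative of the overlap:

$$
\frac{d}{dt}\langle\phi_\delta|\phi_{\delta'}\rangle=-\frac{\Gamma+i(\delta'-\delta)}{\Gamma}\,g_\delta^*g_{\delta'} .
$$

The waveforms of Eq. (1) satisfy $\langle f_\delta|f_{\delta'}\rangle=\Gamma/[\Gamma+i(\delta'-\delta)]$. Integrating up to the end $t_f$ of the emission window thus gives

$$
\langle f_\delta|f_{\delta'}\rangle=\langle g_\delta|g_{\delta'}\rangle+\langle f_\delta|f_{\delta'}\rangle\langle\phi_\delta(t_f)|\phi_{\delta'}(t_f)\rangle . \tag{22}
$$

The map $f_\delta\mapsto g_\delta\oplus[f_\delta\otimes\phi_\delta(t_f)]$ therefore preserves all inner products and extends to an isometry. Its first component is a contraction $L$, independent of $\delta$, with $g_\delta=Lf_\delta$.

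Every such source is thus equivalent to spontaneous emission followed by a passive filter. Replacing $a_i$ by $(1\otimes L^\dagger)a_i$, and likewise $b_i$, preserves Eq. (12) and factorization. Hence, Eqs. (10) and (11) hold with the visibility of the *unshaped* emission. If the emission is complete, Eq. (22) shows that $V$ is exactly independent of the control.

## V. Implementation with silicon emitters

### A. A gated resonator as mode sorter

In principle, any finite set of eigenmodes can be sorted by quantum pulse gates or by cascaded resonators with tunable coupling [20]. However, Eq. (6) also allows for a much simpler device.

Consider a resonator with one resonance per frequency bin, operated with period $T$. During a time $\tau$, it is coupled only to the input, such that $\dot a=-\kappa a/2+\sqrt\kappa f$. Then the input is blocked and the resonator is emptied into the output. The shape of the released pulse is set by the resonator alone, so each cycle realizes one slot of the sorter. With $t_k=kT+\tau$ and $k\ge0$, the captured modes are

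$$
m_k(t)=\sqrt\kappa\,e^{-\kappa(t_k-t)/2},\qquad t_k-\tau\le t\le t_k . \tag{23}
$$

We match the resonator to the total emitter linewidth, $\kappa=\Gamma+2\gamma$. Equation (3) then gives

$$
p_k=\Gamma\kappa\,e^{-\Gamma t_k}\int_0^\tau\!\!\int_0^\tau e^{-2\gamma\max(u,u')}du\,du'=2C(1+C)\,e^{-\Gamma t_k}\left[1-(1+2\gamma\tau)e^{-2\gamma\tau}\right].
$$

We choose $\gamma\tau=3/2$ and sum the geometric series in Eq. (6). Using $1-e^{-2\Gamma T}\le(T/\tau)(1-e^{-2\Gamma\tau})$, we obtain

$$
\frac{2P}{\eta^2}\ge\frac\tau T\,\frac{4C^2(1+C)^2(1-4e^{-3})^2}{e^{6C}-1}\simeq0.43\,\frac\tau T\,C\quad(C\ll1). \tag{24}
$$

Thus, one rapidly emptied resonator per node attains 43% of the optimum at small $C$, with unit fidelity.

### B. Comparison with earlier techniques

We compare all techniques for the state of Eqs. (1) and (3), assuming lossless filters.

**Temporal filtering.** Applying Eq. (5) to time-resolved clicks gives a coherence $e^{-2\gamma|\Delta t|}$, where the delay $|\Delta t|$ is exponentially distributed with rate $\Gamma$. A short window $|\Delta t|<w$ has $\varepsilon\simeq\gamma w/2$, and thus $2P/\eta^2\simeq\Gamma w\simeq4\varepsilon C$. At small $C$, Eq. (7) is 25 times larger for $\varepsilon=10^{-2}$ and 250 times larger for $\varepsilon=10^{-3}$.

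The gain depends on the line shape. For broad Gaussian spectral diffusion with standard deviation $\delta_0$, the coherence is $e^{-\delta_0^2\Delta t^2}$. Then $\varepsilon\simeq\delta_0^2w^2/6$ and $V\simeq\sqrt\pi\,\Gamma/(2\delta_0)$. The gain becomes $\sqrt{\pi/(24\varepsilon)}$, or 3.6 and 11 for the same errors.

**Distillation.** A dephased Bell pair with coherence $x$ yields $1-h[(1+x)/2]$ perfect pairs [16]. Ideal distillation of all time-resolved events therefore gives

$$
\frac{2Y}{\eta^2}\le C\int_0^1\left[1-h\!\left(\tfrac{1+x}{2}\right)\right]\frac{dx}{x}=\frac{C}{\ln2}\sum_{n\ge1}\frac1{4n^2(2n-1)}<0.41\,C . \tag{25}
$$

**Single-mode filtering.** The best single-mode filter gives $2P/\eta^2=\lambda_1^2$. To find $\lambda_1$, write an eigenmode of Eq. (3) as $e^{-\Gamma t/2}\varphi(t)$. Differentiating the eigenvalue equation twice yields

$$
\varphi''-\gamma^2\varphi=-\frac{2\gamma\Gamma}{\lambda}e^{-\Gamma t}\varphi,\qquad\varphi'(0)=\gamma\varphi(0).
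$$

The bounded solution is the Bessel function $J_{1/C}(\xi e^{-\Gamma t/2})$, with $\xi^2=4/(C\lambda)$. The boundary condition becomes $J_{1/C-1}(\xi)=0$. At small $C$, the first zero is $\xi\simeq1/C$, so $\lambda_1^2\simeq16C^2$.

**Table I.** Values of $2P/\eta^2$, or $2Y/\eta^2$ for distillation, from the above expressions. The time-window entries are to leading order in $\varepsilon$.

| Technique | $\varepsilon$ | $C=0.1$ | $C=0.01$ | $C=0.001$ |
|---|---|---|---|---|
| Time window | $10^{-2}$ | $0.004$ | $4\times10^{-4}$ | $4\times10^{-5}$ |
| Time resolution and ideal distillation | $\to0$ | $<0.041$ | $<4.1\times10^{-3}$ | $<4.1\times10^{-4}$ |
| Best single-mode filter | 0 | $0.050$ | $1.2\times10^{-3}$ | $1.5\times10^{-5}$ |
| Gated resonator, Eq. (24), $T\to\tau$ | 0 | $0.038$ | $4.2\times10^{-3}$ | $4.3\times10^{-4}$ |
| **Eigenmode sorting, Eq. (7)** | 0 | $0.091$ | $9.9\times10^{-3}$ | $1.0\times10^{-3}$ |

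The bounds of Sec. IV do not cover protocols that re-excite the emitters, herald on one photon, or scatter external photons. In particular, rephasing [9] can reach higher rates when the noise is slow and unaffected by further laser pulses.

### C. Erbium dopants and T centers

For illustration, we treat measured linewidths as Lorentzian and include only the source efficiency in $\eta$.

For Er:Si, Ref. [3] lists a lifetime of 800 ns, a linewidth of 14 MHz, and $\eta=0.2$. This gives $C\approx0.014$ and an unfiltered fidelity of 0.51. Eigenmode sorting would remove this error at $P\approx3\times10^{-4}$. A gated resonator with $\tau\approx34$ ns would do so at $P\approx1\times10^{-4}$.

For T centers, we combine a lifetime of 62 ns and $\eta=0.32$ [3] with the 110 MHz linewidth observed after a resonance check [5]. This is optimistic, as that linewidth was measured on another device with weak probe pulses. One finds $C\approx0.023$ and $P\approx1\times10^{-3}$, or $5\times10^{-4}$ for a gated resonator with $\tau\approx4$ ns.

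### D. Remaining sources of error

Magnetic noise can shift the two transitions differently. Because most events are discarded, one might expect this error to be amplified by $1/C$. For the gated resonator, this does not occur.

Let bin 1 carry the waveform $e^{-ibt}f(t)$, where $b$ is static, independent of $f$, and has mean square $b_0^2$ at each node. Denote the slot amplitudes of bin $s$ by $x_k^s,y_k^s$, their mean squares by $p_k^s$, and set $D_k=\mathbb E|x_k^0-x_k^1|^2$. Slot $k$ is accepted with weight $p_k^0p_k^1/2$. Its error weight is

$$
\tfrac18\,\mathbb E\left|(x_k^0-x_k^1)\,y_k^1+x_k^1\,(y_k^1-y_k^0)\right|^2\le\tfrac12D_k\,p_k^1 .
$$

As $m_k(t)$ and $\rho(t,t')$ are nonnegative and $|1-e^{-ibt}|\le|b|t$, we have $D_k\le b_0^2t_k^2\,p_k^0$. The acceptance weights are proportional to $e^{-2\Gamma kT}$, and $t_k\le(k+1)T$. Averaging over $k$ gives

$$
\varepsilon\le b_0^2T^2\,\frac{1+e^{-2\Gamma T}}{(1-e^{-2\Gamma T})^2}\le\frac{b_0^2}{2\Gamma^2}(1+2\Gamma T)^2 . \tag{26}
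$$

For $\Gamma T\ll1$, a differential noise of $b_0\lesssim0.04\,\Gamma$ thus suffices for $\varepsilon\lesssim10^{-3}$. This corresponds to about 100 kHz for the T center and 8 kHz for erbium, which favors isotopically purified silicon.

An implementation must also separate the frequency bins by much more than the linewidth, while both experience the same excitation, Purcell enhancement, and sorter response. The protocol does not remove errors from dark counts, re-excitation, spin decoherence, or the laser-induced spin mixing reported for T centers [5]. These effects will determine the fidelity of an actual device.

## VI. Summary and Outlook

We have shown that optical frequency noise common to both spin states need not reduce the fidelity of remote entanglement. Coincidences within the same temporal mode herald perfect Bell states with probability $\eta^2V/2$, and no passive linear-optical analyzer of the two photons exceeds this value. Under quasi-static noise, the same holds when the emission is shaped by Raman control. For this noise, the requirement $C\gg1$ is thus replaced by a rate factor $C/(1+C)$.

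Two questions remain open. First, at low fidelity, the optimum over non-factorized analyzers is known only within a factor of two. Second, ancillary photons or feed-forward might increase the rate. Experimentally, the next step is a low-loss gated resonator that treats both frequency bins equally. It could be placed outside the cryostat and combined with existing silicon emitters.

## Data Availability Statement

All results are analytical. No experiments or simulations were performed.

## References

1. C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).
2. C. Simon and W. T. M. Irvine, Phys. Rev. Lett. **91**, 110405 (2003); S. D. Barrett and P. Kok, Phys. Rev. A **71**, 060310 (2005).
3. K. Sandholzer et al., Appl. Phys. Rev. **13**, 021341 (2026), arXiv:2603.02201.
4. F. Afzal et al., arXiv:2406.01704.
5. C. Bowness et al., arXiv:2504.09908; X. Zhang et al., PRX Quantum **6**, 030351 (2025); J. Früh et al., arXiv:2601.13666.
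6. T. Legero, T. Wilk, A. Kuhn, and G. Rempe, Appl. Phys. B **77**, 797 (2003); B. Kambs and C. Becher, New J. Phys. **20**, 115003 (2018).
7. K. Ngan and S. Sun, arXiv:2412.09976.
8. S. Gao et al., Phys. Rev. Lett. **123**, 213604 (2019).
9. M. T. Uysal and J. D. Thompson, arXiv:2406.06497; see also A. Ruskuc et al., Nature **639**, 54 (2025).
10. H. F. Fotso et al., Phys. Rev. Lett. **116**, 033603 (2016); K. Unterguggenberger et al., arXiv:2604.21659.
11. D. L. Dulog, Y. Liu, and M. B. Plenio, arXiv:2611.37529.
12. Y. Li, L. Aolita, D. E. Chang, and L. C. Kwek, Phys. Rev. Lett. **109**, 160504 (2012); Y. Liu and M. B. Plenio, arXiv:2602.08834; D. R. E. Hodgson and P. Kok, arXiv:2610.31283.
13. S. Merkouche, V. Thiel, A. O. C. Davis, and B. J. Smith, arXiv:2102.03485; J. H. Shapiro, C. Embleton, M. G. Raymer, and B. J. Smith, arXiv:2507.14427.
14. L.-M. Duan et al., Phys. Rev. A **73**, 062324 (2006).
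15. Y. L. Lim, A. Beige, and L. C. Kwek, Phys. Rev. Lett. **95**, 030505 (2005).
16. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996); E. M. Rains, Phys. Rev. A **60**, 179 (1999).
17. J. Calsamiglia and N. Lütkenhaus, Appl. Phys. B **72**, 67 (2001).
18. C. Santori et al., New J. Phys. **11**, 123009 (2009).
19. A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).
20. B. Brecht, D. V. Reddy, C. Silberhorn, and M. G. Raymer, Phys. Rev. X **5**, 041017 (2015); A. H. Kiilerich and K. Mølmer, Phys. Rev. A **102**, 023717 (2020).
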